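# Unions of lines and curves, and a classification of the cardinal invariants of Hausdorff measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the uniformity and covering numbers of two Hausdorff measures are provably comparable, for all gauges bounded below by a power $r^s$ with $s<1$. The criterion is a comparison of growth rates up to finite iteration. We use it to solve Komjáth's problem on unions of lines. The least number of lines in $\mathbb R^d$ with non-null union equals the least size of a set of positive Hausdorff dimension. For rectifiable or $C^k$ curves it equals the least size of a set of positive logarithmic Hausdorff measure. These two cardinals and $\operatorname{non}(\mathcal N)$ can be pairwise different. For category, we show that Steprāns's invariant for rectifiable curves in $\mathbb R^d$ does not depend on $d\ge2$.

## 1. Introduction

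### Previous results

Let $\mathcal N$ and $\mathcal M$ be the null and meagre ideals. Komjáth asked:

> If every set of $\aleph_1$ reals is null, is every union of $\aleph_1$ lines in the plane null?

Steprāns [St1] posed the category analogue. He proved it consistent that $\operatorname{non}(\mathcal M)>\aleph_1$ while some $\aleph_1$ rectifiable curves in $\mathbb R^3$ have non-meagre union. He asked how such invariants depend on the dimension of the space and on the smoothness of the curves. Later he obtained a negative answer to the measure question for planes in $\mathbb R^3$, using maximal function estimates [St2]. As far as I know, both questions about lines have remained open.

Motivated by Komjáth's question, Shelah and Steprāns [SS] separated $\operatorname{non}(\mathcal N)$ from the uniformity number of $s$-dimensional Hausdorff measure, $0<s<1$. Goto [G2] recently showed that the uniformity and covering numbers do not depend on $s$, answering questions from [SS] and [ES]. His proof uses the Ren–Wang theorem on Furstenberg sets. He notes that the statement about uniformity also follows from a theorem of Y. Wang on Turing ideals.

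In the other direction, specially constructed gauges can have different invariants [G1], by the corresponding results for Yorioka ideals [OK, KM]. Our first theorem locates the exact boundary between equality and separation.

### New results

Write $\le^*$ for eventual domination. For $W\subseteq2^{<\omega}$, let $[W]$ be the set of $x\in2^\omega$ with an initial segment in $W$. Let $[W]_\infty$ be the set of $x$ with infinitely many initial segments in $W$.

A **rate** is a nondecreasing unbounded function $T:\omega\to\omega\setminus\{0\}$ such that $T(L)\le^*2^{sL}$ for some $s<1$. The **$T$-weight** of $W$ is $\sum_{\sigma\in W}1/T(|\sigma|)$. Let $\mathcal N_T$ consist of the subsets of sets $[W]_\infty$ with $W$ of finite $T$-weight. Equivalently, its members are covered by sets $[W]$ with $W$ of arbitrarily small $T$-weight.

Thus $\mathcal N_T$ is the null ideal of the Hausdorff measure with gauge $h(2^{-L})=1/T(L)$. Up to rounding, rates represent all gauges with $h(r)\ge r^s$ near $0$ for some $s<1$. No regularity is assumed.

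Put $\Phi_T(L)=L\cdot T(L)$, and let $\Phi_T^t$ be its $t$-th iterate under composition. Define a preorder by
$$T'\preceq T\iff \Phi_{T'}\le^*\Phi_T^t\ \text{ for some }t\ge1.$$

**Theorem A.** For rates $T,T'$ the following are equivalent.

1. $T'\preceq T$.
2. $\operatorname{non}(\mathcal N_{T'})\le\operatorname{non}(\mathcal N_T)$ in every forcing extension.
3. $\operatorname{cov}(\mathcal N_T)\le\operatorname{cov}(\mathcal N_{T'})$ in every forcing extension.

The rates $\lfloor2^{sL}\rfloor$ and $\lfloor2^{L^s}\rfloor$, $0<s<1$, are all equivalent, and they lie above every rate. So Theorem A contains Goto's theorem, and our proof is elementary. Write $\mathfrak n_{\rm pow}$ for their common uniformity number. It is the least size of a set of positive Hausdorff dimension.

The rates $\lceil(L+1)^a\rceil$, $a>0$, lie in one strictly lower class. They correspond to the gauges $(\log 1/r)^{-a}$. Write $\mathfrak n_{\log}$ for their common uniformity number.

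For a class $\mathcal K$ of subsets of $\mathbb R^d$, let $u(\mathcal K)$ be the least number of members of $\mathcal K$ whose union is not Lebesgue null. An *arc* is an injective curve. It is *regular* if it has a nowhere vanishing derivative.

**Theorem B.** Let $d\ge2$.

1. $u(\mathcal K)=\mathfrak n_{\rm pow}$ for each of these classes: lines; $k$-planes or $k$-spheres, for fixed $1\le k<d$; real-analytic submanifolds of positive codimension.
2. $u(\mathcal K)=\mathfrak n_{\log}$ for each of these classes: regular $C^k$ arcs, for fixed $1\le k<\infty$; rectifiable arcs; sets of packing dimension less than $d$.

**Theorem C.** It is consistent that $u(\text{lines})=\aleph_1<\operatorname{non}(\mathcal N)$, so Komjáth's question has a negative answer. It is also consistent that, in every dimension $d\geq2$,
$$u(\text{regular }C^\infty\text{ arcs})=\aleph_1,\qquad u(\text{lines})=\aleph_2,\qquad\operatorname{non}(\mathcal N)=\aleph_3 .$$

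**Theorem D.** Let $d\ge2$.

1. The least number of lines, or of regular differentiable arcs, in $\mathbb R^d$ with non-meagre union is $\operatorname{non}(\mathcal M)$. The same holds for rectifiable arcs in any separable infinite-dimensional Banach space.
2. The least number of rectifiable arcs in $\mathbb R^d$ with non-meagre union does not depend on $d$. Neither does the least number covering $\mathbb R^d$. Both equal $\aleph_1$ in the Laver model, where $\operatorname{non}(\mathcal M)=\aleph_2$.

Theorem D answers the category question about lines. It also answers Questions 8.1–8.3 of the arXiv version of [St1], and Question 8.5 for regular curves.

**Sources of the methods.** The random maps below are versions of the condensers, extractors and list-recoverable codes of complexity theory [V]. Zimand [Z] used extractors to raise effective dimension. The product forcing follows the scheme of [GS, KM], and the ccc forcing follows that of [OK]. The main new point is that the bounds in Lemmas 2.3 and 3.1 match up to iteration.

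Throughout, $\mu$ denotes Lebesgue measure or the relevant uniform product measure.

## 2. The inequalities provable in ZFC

Write $T'\sqsubseteq T$ if both $\operatorname{non}(\mathcal N_{T'})\le\operatorname{non}(\mathcal N_T)$ and $\operatorname{cov}(\mathcal N_T)\le\operatorname{cov}(\mathcal N_{T'})$. This relation is transitive, and it holds if $T'\le^*T$. We show that $T'\preceq T$ implies $T'\sqsubseteq T$.

**Lemma 2.1.** Suppose that $E:2^\omega\times2^\omega\to2^\omega$ satisfies
$$\{x:\{y:E(x,y)\in N\}\notin\mathcal N_T\}\in\mathcal N_T\qquad\text{for all }N\in\mathcal N_{T'}.$$
Then $T'\sqsubseteq T$.

*Proof.* If $X\notin\mathcal N_T$, then $E[X\times X]\notin\mathcal N_{T'}$. Given fewer than $\operatorname{cov}(\mathcal N_T)$ sets $N_\alpha\in\mathcal N_{T'}$, choose $x$ outside all their exceptional sets. Then choose $y$ with $E(x,y)\notin N_\alpha$ for all $\alpha$. ∎

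The next lemma is a form of the classical product inequality.

**Lemma 2.2.** If $p$ is a power of $2$, then $T(\lfloor L/p\rfloor)^p\sqsubseteq T$.

*Proof.* It suffices to treat $p=2$. Let $E$ interleave its arguments. Let $W$ have finite weight for $T(\lfloor L/2\rfloor)^2$. For $\sigma\in W$, let $\sigma',\sigma''$ be its even and odd parts, cut to length $\lfloor|\sigma|/2\rfloor$. Put
$$w(\tau)=\sum_{\sigma\in W,\ \sigma'\subseteq\tau}1/T(|\sigma'|),$$
and define $w^-(\tau)$ in the same way with $\sigma'\subsetneq\tau$.

If $\sup_Lw(x{\restriction}L)<\infty$, then $\{\sigma'':\sigma\in W,\ \sigma'\subset x\}$ witnesses that $\{y:E(x,y)\in[W]_\infty\}\in\mathcal N_T$. Every other $x$ belongs to $[U_a]$ for all $a>0$, where $U_a=\{\tau:w^-(\tau)\le a<w(\tau)\}$. Since
$$\int_0^\infty\sum_{\tau\in U_a}\frac1{T(|\tau|)}\,da=\sum_{\sigma\in W}\frac1{T(|\sigma'|)^2}<\infty,$$
some of the sets $U_a$ have arbitrarily small $T$-weight. Apply Lemma 2.1. ∎

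**Lemma 2.3.** For each $0<s<1$ there is an integer $C\geq1$ with the following property. If $T,T'$ are rates, $T'(L)\le^*2^{sL}$, and
$$T'(CL)^2\le^*T\big(L\lfloor\sqrt{T(L)}\rfloor\big),$$
then $T'\sqsubseteq T$.

*Proof.* **Scales.** Choose $\theta\in(s,1)$, $\varepsilon>0$ and an integer $r$ with $s(1+\varepsilon)<\theta(1-(1+\varepsilon)^{-r})$. Put $n_0=1$, $n_{i+1}=\lceil(1+\varepsilon)n_i\rceil$ and $m_i=n_i-n_{i-1}$. There are $\delta>0$ and $C$ such that, with $b_i=\lfloor\delta n_i\rfloor$, for all large $i$
$$sn_{i+1}<\theta(n_i-n_{i-r}),\qquad r2^{(\theta-1)m_i}\le2^{-3b_i},\qquad n_{i+r}\le Cb_i. \tag{1}$$
These choices depend only on $s$.

Put $J_i=\lfloor\sqrt{T(b_i)}\rfloor$ and $a_i=b_iJ_i$. Then $a_i/n_i\to\infty$, and for large $i$
$$T'(n_{i+r})^2\le T(a_i). \tag{2}$$
Call $S\subseteq2^{n_i}$ *sparse* if each string of length $n_{i-1}$ has at most a proportion $2^{-3b_i}$ of its extensions of length $n_i$ in $S$.

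**The map.** We define maps $E_i:2^{a_i}\times2^{b_i}\to2^{n_i}$ such that $E_i(u,v)$ extends $E_{i-1}(u{\restriction}a_{i-1},v{\restriction}b_{i-1})$. For large $i$ we require:

$(*)$ For every nonempty sparse $S$, fewer than $|S|$ strings $u$ satisfy $|\{v:E_i(u,v)\in S\}|\ge J_i$.

Given $E_{i-1}$, choose the last $m_i$ bits of each $E_i(u,v)$ uniformly and independently. Take a union bound over the sparse sets $S$ of size $k$, over $k$ strings $u$, and over $J_i$ strings $v$ for each $u$. The probability that $(*)$ fails for some $S$ of size $k$ is at most
$$2^{n_ik}\,2^{a_ik}\,2^{b_iJ_ik}\,2^{-3b_iJ_ik}=2^{(n_i-a_i)k}.$$
For large $i$ the sum over $k\ge1$ is less than $1$, so $E_i$ exists. Put $E(x,y)=\bigcup_iE_i(x{\restriction}a_i,y{\restriction}b_i)$.

**Reduction to sparse sets.** Let $W$ have finite $T'$-weight, and put
$$W_j=\{\sigma{\restriction}n_j:\sigma\in W,\ n_j\le|\sigma|<n_{j+1}\}.$$
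Then $\sum_j|W_j|/T'(n_{j+1})<\infty$. In particular $|W_j|\le2^{sn_{j+1}}$ for large $j$.

Let $c_j(\rho)$ count the members of $W_j$ extending $\rho$. For $i\le j<i+r$, call $\rho\in2^{n_i}$ *$j$-heavy* if
$$c_j(\rho)\ge2^{-\theta m_i}c_j(\rho{\restriction}n_{i-1})>0.$$
For large $j$, every $\sigma\in W_j$ has a $j$-heavy initial segment. Otherwise $1=c_j(\sigma)<2^{-\theta(n_j-n_{j-r})}|W_j|<1$ by (1).

Let $S_i$ consist of the strings of length $n_i$ that are $j$-heavy for some $j\in[i,i+r)$. A string of length $n_{i-1}$ has at most $r2^{\theta m_i}$ extensions in $S_i$, so $S_i$ is sparse for large $i$. Since $|S_i|\le\sum_{i\le j<i+r}|W_j|$, we have
$$[W]_\infty\subseteq\Big[\bigcup_iS_i\Big]_\infty,\qquad\sum_i\frac{|S_i|}{T'(n_{i+r})}<\infty. \tag{3}$$

**Verification of Lemma 2.1.** From now on consider only large $i$ with $S_i\ne\emptyset$. Let $U_i$ be the set of exceptional strings $u$ in $(*)$ for $S_i$. By (2) and (3), $U=\bigcup_iU_i$ has finite $T$-weight.

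If $x\notin[U]_\infty$, then for almost all $i$ fewer than $J_i$ strings $v$ satisfy $E_i(x{\restriction}a_i,v)\in S_i$. These strings have total $T$-weight at most $T(b_i)^{-1/2}$. So it remains to show that $\sum_iT(b_i)^{-1/2}<\infty$.

If $T(a_i)\le2T(b_i)$, then $T(b_i)^{-1/2}\le\sqrt2\,|S_i|/T'(n_{i+r})$ by (2). These terms have finite sum by (3).

Group the remaining indices according to the integer $q$ with $2^q\le T(b_i)<2^{q+1}$. If $i<i'$ lie in one group, then $T(b_{i'})<2T(b_i)<T(a_i)$. Hence $b_{i'}<a_i\le2^{(q+1)/2}b_i$. The $b_i$ grow geometrically, so the group has $O(q+1)$ members. Finally, $\sum_q(q+1)2^{-q/2}<\infty$. ∎

**Proposition 2.4.** If $T'\preceq T$, then $T'\sqsubseteq T$.

*Proof.* In Steps 1 and 2, $T$ and $T'$ are arbitrary rates, and $C$ is a constant given by Lemma 2.3 for $T'$.

*Step 1: if $T'(L)\le^*T(pL)^p$ for some integer $p$, then $T'\sqsubseteq T$.* We may take $p$ to be a power of $2$. The rate $G(L)=T(\lfloor L/2p\rfloor)^{2p}$ satisfies $G\sqsubseteq T$ by Lemma 2.2. Also $T'(CL)^2\le^*G(2p^2CL)$. Since $G\to\infty$, Lemma 2.3 gives $T'\sqsubseteq G$.

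*Step 2: if $T'(L)\le^*T(LT(L))^2$, then $T'\sqsubseteq T$.* Put $q=8C$ and $G(L)=\min(T(qL)^q,\lfloor2^{L/2}\rfloor)$. By Step 1, $G\sqsubseteq T$. Put $L^*=L\lfloor\sqrt{G(L)}\rfloor$. By Lemma 2.3 it suffices to show $T'(CL)^2\le G(L^*)$ for large $L$.

First, $T'(CL)^2\le2^{2CL}\le\lfloor2^{L^*/2}\rfloor$. For the other term of the minimum there are two cases.

- If $T(CL)\ge2^{L/4}$, then $T(qL^*)^q\ge2^{2CL}\ge T'(CL)^2$.
- Otherwise $G(L)\ge T(CL)^2$. Then $qL^*\ge CL\cdot T(CL)$, so $T(qL^*)^q\ge T'(CL)^2$ by hypothesis.

*Step 3.* Now let $T'\preceq T$ and $T'(L)\le^*2^{sL}$ with $s<1$. Put $F_t(L)=\Phi_T^t(L)/L=\prod_{i<t}T(\Phi_T^i(L))$, the product also defining $F_t(0)$. Put $G_t(L)=\min(F_t(L),\lfloor2^{sL}\rfloor)$. Then
$$G_{2t}(L)\le G_t(LG_t(L))^2.$$
This is clear if $G_t(LG_t(L))\ge\lfloor2^{sL}\rfloor$. Otherwise $G_t$ agrees with $F_t$ at both $L$ and $LG_t(L)$, and we use $F_{2t}(L)=F_t(L)F_t(LF_t(L))$.

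By Step 2, $G_{2t}\sqsubseteq G_t$. Moreover $G_1\le T$, and $T'\le^*G_t$ for some power of two $t$. ∎

Since $\preceq$ is absolute, this proves (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) of Theorem A.

## 3. The combinatorics of separation

In Sections 3–5 assume $T'\not\preceq T$. Put $R(L)=\lfloor2^{L/32}\rfloor$. The rates $T$ and $\min(T,R)$ are equivalent, because $T\le^*\min(T,R)^{33}$. By Proposition 2.4 we may therefore assume $T\le R$. Put
$$\Theta_n(L)=\begin{cases}T(4L)^2&n\text{ even},\\R(4L)^2&n\text{ odd}.\end{cases}$$
Then $\Theta_n(L)\le2^{L/4}$.

We recursively choose integers $u_n$, finite sets $M_n$, and families $\mathcal X_n$ of subsets of $M_n$. At stage $n$, put $P_n=\prod_{m<n}|\mathcal X_m|$. Choose $u_n\ge8$ with $T(u_n)\ge(n+1)P_n$ and, if $n>0$, with $u_n\ge2u_{n-1}$. Put
$$Y_n=\mathcal P(2^{\le2u_n}),\qquad B_n=|Y_n|^{P_n}.$$

A set $[W]$ is **$n$-small** if all strings in $W$ have length at least $u_n$ and $|W\cap2^{\le L}|\le\Theta_n(L)$ for every $L$. For such $W$,
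$$\mu\big([\{\sigma\in W:|\sigma|\ge\ell\}]\big)\le\sum_{L\ge\ell}2^{-3L/4}\le3\cdot2^{-3\ell/4}. \tag{4}$$
In particular $\mu([W])<1/4$.

**Lemma 3.1.** Let $\Lambda\ge4$, and colour $2^\omega$ arbitrarily with at most $2^\Lambda$ colours. Then there are at most $4\Theta_n(4\Lambda)$ colour classes whose union is contained in no $n$-small set.

*Proof.* Choose $r$ with $2\Theta_n(4\Lambda)\le2^r<4\Theta_n(4\Lambda)$. Then $r<\Lambda+2$. In each cylinder of length $r$, select a colour whose part in that cylinder has outer measure at least $2^{-r-\Lambda}$.

Let $[W]$ be $n$-small. The strings of $W$ of length at most $r$ cover at most a quarter of these cylinders. Those of length in $(r,4\Lambda]$ meet at most half of them. So some cylinder meets only strings longer than $4\Lambda$. By (4) these cover measure at most $3\cdot2^{-3\Lambda}<2^{-r-\Lambda}$. They therefore miss a point of the colour selected in that cylinder. ∎

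Call $\mathcal Y\subseteq\mathcal X_n$ **$0$-large** if $\bigcup\mathcal Y=M_n$. Call it **$(k+1)$-large** if, for every $c:\mathcal Y\to B_n$ and every choice of $n$-small sets $F(S)$, $S\in\mathcal Y$, there are $i<B_n$ and $z\in2^\omega$ such that
$$\mathcal Y_{i,z}=\{S\in\mathcal Y:c(S)=i,\ z\notin F(S)\}$$
is $k$-large. A similar recursion appears in [SS]. By induction, largeness passes to supersets, and so $(k+1)$-large implies $k$-large.

We now choose $M_n$ and $\mathcal X_n$ so that $\mathcal X_n$ is $n$-large.

**Even $n$.** Put $\Psi(L)=4B_nL\,\Theta_n(4L)=4B_nL\,T(16L)^2$. Since $T\to\infty$, we have $\Psi\le^*\Phi_T^3$, and hence $2^n\Psi^n\le^*\Phi_T^{3n+1}$. As $T'\not\preceq T$, we can choose $\Lambda_n\ge n+4$ with $2^n\Psi^n(\Lambda_n)\le\Lambda_nT'(\Lambda_n)$. The integers $h_{n,k}=\Psi^k(\Lambda_n)/\Lambda_n$ satisfy
$$h_{n,0}=1,\qquad h_{n,k+1}=4B_nh_{n,k}\Theta_n(4h_{n,k}\Lambda_n),\qquad h_{n,n}\le2^{-n}T'(\Lambda_n). \tag{5}$$
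Let $M_n=2^{\Lambda_n}$. Let $\mathcal X_n$ consist of its nonempty subsets of size at most $h_{n,n}$.

Call $\mathcal Y$ *$h$-covering* if every nonempty subset of $M_n$ of size at most $h$ is contained in a member of $\mathcal Y$. We claim that $h_{n,k}$-covering families are $k$-large. For $k=0$ this is clear.

Let $\mathcal Y$ be $h_{n,k+1}$-covering, let $c,F$ be given, and suppose that no $\mathcal Y_{i,z}$ is $h_{n,k}$-covering. Choose a nonempty set $e_i(z)$ of size at most $h_{n,k}$ contained in no member of $\mathcal Y_{i,z}$. Each map $e_i$ is a colouring of $2^\omega$ with at most $2^{h_{n,k}\Lambda_n}$ colours. Apply Lemma 3.1 to each $e_i$.

By (5), the union of all the selected values has size at most $h_{n,k+1}$. So it lies in some $S\in\mathcal Y$. Let $i=c(S)$, and choose $z\notin F(S)$ with $e_i(z)$ selected. Then $e_i(z)\subseteq S\in\mathcal Y_{i,z}$, a contradiction. This proves the claim, so $\mathcal X_n$ is $n$-large.

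**Odd $n$.** Put $N_0=2^n+1$. Given $N_k$, choose $\ell_k$ with $3N_k^22^{-3\ell_k/4}<1/2$. By Ramsey's theorem choose $N_{k+1}\ge N_k$ such that every colouring of the pairs from $N_{k+1}$ by $B_n\times\mathcal P(2^{\le\ell_k})$ has a homogeneous set of size $N_k$.

Let $M_n$ be the set of functions from $N_n$ to a set of size $2^n$. Let $\mathcal X_n$ consist of the sets
$$S_{ab}=\{f\in M_n:f(a)=f(b)\},\qquad a<b<N_n.$$
Each has density $2^{-n}$ in $M_n$.

We claim that $\{S_{ab}:a<b\text{ in }I\}$ is $k$-large whenever $|I|=N_k$. For $k=0$ this is the pigeonhole principle. For the inductive step, write $F(S)=[W(S)]$ and colour $\{a,b\}$ by $(c(S_{ab}),W(S_{ab})\cap2^{\le\ell_k})$. On a homogeneous set of size $N_k$, the union of the sets $F(S_{ab})$ has measure less than $1/4+1/2$ by (4). Choose $z$ outside it.

This completes the recursion. For nonempty $\mathcal Y\subseteq\mathcal X_n$, let $\|\mathcal Y\|$ be the greatest $k\le n$ for which $\mathcal Y$ is $k$-large, or $0$ if there is none. Then $\|\mathcal X_n\|=n$, and:

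**(N)** Given $c:\mathcal Y\to B_n$ and $n$-small sets $F(S)$, there is a nonempty $\mathcal Y'\subseteq\mathcal Y$ such that $\|\mathcal Y'\|\ge\|\mathcal Y\|-1$, $c$ is constant on $\mathcal Y'$, and $\bigcup_{S\in\mathcal Y'}F(S)\ne2^\omega$.

When $\|\mathcal Y\|=0$, any singleton serves as $\mathcal Y'$.

**Traces.** The $n$-th *block* of $x$ is $x{\restriction}[u_n,u_{n+1})$, regarded as a string. Shifting strings in the same way, put
$$W^{(n)}=\{\sigma{\restriction}[u_n,\min(|\sigma|,u_{n+1})):\sigma\in W,\ 2u_n<|\sigma|\le2u_{n+1}\}.$$

**(T1)** If for all large $n$ the $n$-th block of $x$ has no initial segment in $W^{(n)}$, then $x\notin[W]_\infty$.

**(T2)** Consider a union of at most $T(u_n)$ sets $[W^{(n)}]$. If each $W$ has $T$-weight at most $1$, the union is $n$-small. If each $W$ has $R$-weight at most $1$, the union has measure less than $1/4$, and it is $n$-small when $n$ is odd.

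Property (T1) is immediate. For (T2), the string obtained from $\sigma$ has length at least $\max(u_n,|\sigma|/4)$. A set of $T$-weight at most $1$ contains at most $T(4L)$ strings of length at most $4L$. So for $L\ge u_n$ the traces together contain at most $T(u_n)T(4L)\le T(4L)^2$ strings of length at most $L$. The same count, followed by the estimate (4), works for $R$.

## 4. Separating uniformity numbers

**Theorem 4.1.** Assume CH and $T'\not\preceq T$. Let $\kappa\le\lambda$ be infinite cardinals with $\kappa^\omega=\kappa$ and $\lambda^\omega=\lambda$. Some cardinal-preserving extension satisfies
$$\operatorname{non}(\mathcal N_T)=\aleph_1,\qquad\operatorname{non}(\mathcal N_{T'})=\mathfrak n_{\rm pow}=\kappa,\qquad\operatorname{non}(\mathcal N)=\mathfrak c=\lambda.$$

For $e\in\{0,1\}$, let $\mathbb Q_e$ consist of the sequences $(p(n):n\equiv e\bmod2)$ with $\emptyset\ne p(n)\subseteq\mathcal X_n$ and $\limsup_n\|p(n)\|=\infty$. The order is pointwise inclusion. Let $\mathbb Q$ be the countable support product of $\kappa$ copies of $\mathbb Q_0$, indexed by a set $A_0$, and $\lambda$ copies of $\mathbb Q_1$. By CH and the $\Delta$-system lemma, $\mathbb Q$ is $\aleph_2$-cc.

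Call $p$ *modest* if at each level $n$ at most one set $p(\alpha,n)$, $\alpha\in\operatorname{supp}p$, is not a singleton. Denote this set by $p_n$. If there is none, let $p_n$ be a dummy singleton.

Modest conditions are dense. Indeed, assign to the coordinates in the support disjoint infinite sets of levels along which their norms tend to infinity, and shrink all other sets to singletons.

For modest $p$ and $\eta\in\prod_{m<n}p_m$, let $p\wedge\eta$ be obtained by shrinking each $p_m$, $m<n$, to $\{\eta(m)\}$. There are at most $P_n$ such conditions, and they are predense below $p$.

**Lemma 4.2.** Let $p\in\mathbb Q$, and let $\tau_k$, $k<\omega$, be names for ground-model objects.

(a) There are a modest $q\le p$ and $n_0<n_1<\cdots$ such that $q\wedge\eta$ decides $\tau_k$ whenever $\eta\in\prod_{m<n_k}q_m$.

(b) If $\tau_k=\dot W\cap2^{\le2u_k}$ for a name $\dot W$ of a set of strings, we may take $n_k=k$.

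*Proof.* (a) Start with a modest $p^0\le p$ and $n_0=0$. Given $p^k$ and $n_k$, treat each $\eta\in\prod_{m<n_k}p^k_m$ in turn. If $r$ is the current condition, extend $r\wedge\eta$ to decide $\tau_k$. Shrink all new coordinates to singletons below level $n_k$, and then restore the sets $p_m^k$, $m<n_k$.

After the last $\eta$, shrink at levels $\ge n_k$ to obtain a modest $p^{k+1}$. A bookkeeping device supplies a coordinate $\alpha_k$, so that every coordinate that ever appears is supplied infinitely often. Choose $n_{k+1}$ such that $\|p^{k+1}(\alpha_k,n)\|\ge k$ for some $n\in[n_k,n_{k+1})$. The pointwise limit $q$ of the $p^k$ is a modest condition with the required property.

(b) Take $q$ from (a). Regard $\tau_k$ as a function on $\prod_mq_m$ depending on the first $n_k$ coordinates. Fix $K$ and put $\tau'_n=\tau_{\min(n,K)}$. For $n=n_K-1,\dots,0$ we shrink $q_n$ so that $\tau'_n$ depends only on the first $n$ coordinates.

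At step $n$, the function $\tau'_{n+1}$ depends only on the first $n+1$ coordinates. So does $\tau'_n$, which is determined by $\tau'_{n+1}$. Colour $S\in q_n$ by the function $\eta\mapsto\tau'_n(\eta^\frown S)$ on $\prod_{m<n}q_m$. There are at most $|Y_n|^{P_n}=B_n$ colours, so (N) applies.

We obtain sets $q_m^K\subseteq q_m$, each losing at most $1$ in norm. On their product, $\tau_n$ depends only on the first $n$ coordinates for all $n\le K$. Pass to a subsequence of the $K$ along which every $q_m^K$ is eventually constant. The limit is a condition. It is as required because each $\tau_n$ involves only finitely many coordinates. ∎

*Proof of Theorem 4.1.* By Lemma 4.2(a), $\omega_1$ is preserved, and hence all cardinals are. That lemma also applies to subproducts. It shows that every real is a ground-model continuous function of the generic choices on countably many coordinates. So $V[G]$ has at most $\lambda$ reals, and $V[G{\restriction}A_0]$ has at most $\kappa$ reals.

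**Lower bounds.** The bound $\aleph_1$ is trivial. Suppose $\kappa>\aleph_1$, and let $X\subseteq2^\omega$ have size less than $\kappa$. By the $\aleph_2$-cc, $X\subseteq V[G{\restriction}A]$ for a ground-model set $A$ of coordinates omitting some $\alpha\in A_0$.

Coordinate $\alpha$ adds a sequence $(S_n)_{n\text{ even}}$, with $S_n\in\mathcal X_n$, generic over $V[G{\restriction}A]$. A family of positive norm covers $M_n$. By density, each $x\in X$ therefore satisfies $x{\restriction}\Lambda_n\in S_n$ infinitely often. By (5), $\bigcup_nS_n$ has finite $T'$-weight. Thus $\operatorname{non}(\mathcal N_{T'})\ge\kappa$.

The same argument works for a copy of $\mathbb Q_1$ and the probability space $\prod_{n\text{ odd}}M_n$, where $S_n$ has density $2^{-n}$. It gives $\operatorname{non}(\mathcal N)\ge\lambda$.

**The set $2^\omega\cap V$ is not in $\mathcal N_T$.** Deleting finitely many strings does not change $[W]_\infty$. So let $p$ force that $\dot W$ has $T$-weight at most $1$, and take $q\le p$ from Lemma 4.2(b).

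For $S\in q_n$ and $\eta\in\prod_{m<n}q_m$, the condition $q\wedge(\eta^\frown S)$ decides $\dot W^{(n)}$. Let $F(S)$ be the union, over $\eta$, of the resulting sets $[W^{(n)}]$. It is $n$-small by (T2).

By (N), choose $q'_n\subseteq q_n$, losing at most $1$ in norm, and $z_n\notin\bigcup_{S\in q'_n}F(S)$. Let $x\in V$ begin with $u_0$ zeros and have $n$-th block $z_n{\restriction}(u_{n+1}-u_n)$. By (T1), the resulting condition $q'$ forces $x\notin[\dot W]_\infty$. Hence $\operatorname{non}(\mathcal N_T)=\aleph_1$.

**The set $2^\omega\cap V[G{\restriction}A_0]$ is not in $\mathcal N_R$.** Repeat this argument with $\dot W$ of $R$-weight at most $1$. At odd levels nothing changes. At an even level, leave $q_n$ intact and use (T2) to choose a separate point $z_n(S)\notin F(S)$ for each $S\in q_n$. Define the $n$-th block of $\dot x$ from $z_n(S)$, where $S$ is the generic choice from $q_n$.

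Even levels belong to coordinates in $A_0$. So $\dot x$ names a real of $V[G{\restriction}A_0]$, and $q'$ forces $\dot x\notin[\dot W]_\infty$. Since $T'\preceq R$, Proposition 2.4 gives
$$\kappa\le\operatorname{non}(\mathcal N_{T'})\le\operatorname{non}(\mathcal N_R)=\mathfrak n_{\rm pow}\le\kappa.\qquad∎$$

## 5. Separating covering numbers

**Theorem 5.1.** Assume CH and $T'\not\preceq T$. Some ccc extension satisfies $\operatorname{cov}(\mathcal N_{T'})=\aleph_1<\operatorname{cov}(\mathcal N_T)$.

We use the Judah–Shelah preservation theorem; see [BJ, §6.4] or [FFMM, §2]. Let $X$ be a perfect Polish space and $Y$ a Polish space. Let $\lhd\subseteq X\times Y$ be an increasing union of closed relations $\lhd_m$, with every set $\{x:x\lhd_my\}$ nowhere dense.

A poset is *good* if for each name $\dot y$ for a member of $Y$ there is a nonempty countable $H\subseteq Y$ with the following property: if $x\in X$ satisfies $\neg(x\lhd y)$ for all $y\in H$, then $\Vdash\neg(x\lhd\dot y)$. The theorem states that finite support iterations of good ccc posets are good.

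*Proof of Theorem 5.1.* **The forcing.** A condition of $\mathbb P$ is a pair $(s,\mathcal W)$ such that, for some $n$, $s\in2^{u_n}$ and $\mathcal W$ is a family of at most $T(u_n)$ sets of strings, each of $T$-weight at most $1$. An extension lengthens $s$ and enlarges $\mathcal W$. If the $m$-th block is newly added, it must have no initial segment in $W^{(m)}$ for any $W$ in the old family.

By (T2), stems can always be lengthened. The conditions with $2|\mathcal W|\le T(|s|)$ are dense, and two of them with the same stem are compatible. So $\mathbb P$ is ccc. By (T1), its generic real avoids every ground-model coded member of $\mathcal N_T$. The finite support iteration of $\mathbb P$ of length $\omega_2$ therefore forces $\operatorname{cov}(\mathcal N_T)\ge\aleph_2$.

**The relation.** For the rest of the proof, $n$ ranges over even integers. Let $X=\prod_n\mathcal X_n$. Let $Y$ consist of the pairs $(k,(E_n)_{n\ge k})$ with $\emptyset\ne E_n\subseteq M_n$ and $|E_n|\le h_{n,k}$. Put $(S_n)\lhd_m(k,(E_n))$ if $E_n\not\subseteq S_n$ for all $n\ge\max(m,k)$. These relations are closed. Their sections are nowhere dense because $E_n\in\mathcal X_n$.

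**$\mathbb P$ is good.** Treating the countably many values of $k$ separately, it suffices to consider a name $(k,(\dot E_n))$ with $k$ fixed.

For $n>k$ and $s\in2^{u_{n+1}}$, there is a nonempty $e(s)\subseteq M_n$ of size at most $h_{n,k}$ such that no condition $(s,\mathcal W)$ with $|\mathcal W|\le n$ forces $\dot E_n\ne e(s)$. Otherwise take the union of one counterexample family for each possible value. It has size at most $n|\mathcal X_n|\le T(u_{n+1})$, so it gives a condition excluding every value of $\dot E_n$.

For each $t\in2^{u_n}$, apply Lemma 3.1 to the colouring $z\mapsto e(t^\frown z{\restriction}(u_{n+1}-u_n))$. Let $E'_n$ be the union of all selected values, over all $t$. Since $2^{u_n}\le B_n$, (5) gives $|E'_n|\le h_{n,k+1}$. We claim that $H=\{(k+1,(E'_n))\}$ works.

Suppose $E'_n\subseteq S_n$ for infinitely many $n$, and let $(s,\mathcal W)$ be a condition. Take any such $n>k$ with $n\ge|\mathcal W|$ and $u_n\ge|s|$. Extend the condition to $(t,\mathcal W)$ with $|t|=u_n$. By (T2) and Lemma 3.1, there is a further extension $(s',\mathcal W)$ with $|s'|=u_{n+1}$ and $e(s')\subseteq E'_n$. This has an extension forcing $\dot E_n=e(s')\subseteq S_n$. So it is forced that $\dot E_n\subseteq S_n$ infinitely often, as claimed.

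**Conclusion.** Let $w$ be a real in the final model. Apply goodness of the iteration to a name for $(0,(\{w{\restriction}\Lambda_n\})_n)$, and apply the Baire category theorem in $V$. We obtain $(S_n)\in X\cap V$ with $w\in[\bigcup_nS_n]_\infty$. By CH and (5), these are $\aleph_1$ members of $\mathcal N_{T'}$ covering $2^\omega$. ∎

Since CH can be forced without adding reals, Theorems 4.1 and 5.1 complete the proof of Theorem A.

## 6. Non-null unions

### Lower bounds

**Lemma 6.1.** Let $\varepsilon>0$. Suppose that for each $j\ge1$ the class $\mathcal K$ can be partitioned into at most $2^{\ell_j}$ parts, $\ell_j\ge1$, each with union of outer measure $O(2^{-\varepsilon j})$. Put $L_j=\ell_1+\dots+\ell_j$. If $T$ is a rate with $T(L_{j+1})=O(2^{\varepsilon j})$, then fewer than $\operatorname{non}(\mathcal N_T)$ members of $\mathcal K$ have null union.

*Proof.* Code $K\in\mathcal K$ by the concatenation $x_K$ of the binary names of its parts. If $L_j\le|\sigma|<L_{j+1}$, then $\bigcup\{K:\sigma\subset x_K\}$ has outer measure $O(2^{-\varepsilon j})=O(1/T(|\sigma|))$. The codes of a family of size less than $\operatorname{non}(\mathcal N_T)$ lie in some $[W]_\infty$ with $W$ of finite $T$-weight. Apply the Borel–Cantelli lemma. ∎

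Since $\operatorname{non}(\mathcal N_T)$ is uncountable, we may first split each set into countably many pieces and sort the pieces into countably many classes.

*Packing dimension.* A set of packing dimension less than $d$ is a countable union of bounded sets of upper box dimension less than $d$. For some integer $m$, such a piece lies in $[-m,m]^d$ and meets at most $m2^{(d-1/m)j}$ dyadic cubes of side $2^{-j}$, for every $j$.

Fix $m$ and partition the pieces according to the cubes they meet. Lemma 6.1 applies with $\ell_j=O(2^{dj})$, $\varepsilon=1/m$ and $T(L)=\lceil(L+1)^{\varepsilon/d}\rceil$. So every class in Theorem B(2) has $u\ge\mathfrak n_{\log}$.

*Analytic manifolds.* A real-analytic submanifold of dimension $k<d$ is covered by countably many sets $g([-1,1]^k)$, where $g(t)=\sum_\alpha c_\alpha t^\alpha$ and $|c_\alpha|\le m2^{-|\alpha|}$ for some integer $m$.

Fix $k$ and $m$. To specify $g$ uniformly within $2^{-j}$, it suffices to give $O(j^k)$ coefficients with $O(j)$ bits each. The maps $g$ are uniformly Lipschitz, so each resulting part has union of outer measure $O(2^{-j})$. Here $L_j=O(j^{d+1})$, and Lemma 6.1 applies with $T(L)=\lfloor2^{L^{1/(d+2)}}\rfloor$.

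The function $\Phi_T^2$ eventually dominates $L2^L$. So Proposition 2.4 gives $\operatorname{non}(\mathcal N_T)=\mathfrak n_{\rm pow}$. Every class in Theorem B(1) therefore has $u\ge\mathfrak n_{\rm pow}$.

### Upper bounds

Let $C\subseteq\mathbb R$ be compact with positive measure. Call a family $\mathcal F$ of continuous functions *spread over $C$* if, for each null set $G\subseteq\mathbb R^2$, some $f\in\mathcal F$ satisfies $(t,f(t))\notin G$ for almost every $t\in C$.

For such a family, the graphs $t\mapsto(t,f_1(t),\dots,f_{d-1}(t))$, with $f_i\in\mathcal F$, have non-null union in $\mathbb R^d$. In fact, for each null Borel set $G\subseteq\mathbb R^d$, one of these graphs avoids $G$ at almost every $t\in C$.

This follows by induction on $d$. The pairs $(t,y)$ whose section $G_{t,y}$ is non-null form a null subset of $\mathbb R^2$. Choose $f_1$ for that set. Then $\{(t,z):t\in C,\ (t,f_1(t),z)\in G\}$ is null by Fubini's theorem, and the induction hypothesis applies.

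**Lemma 6.2.** There is a family of at most $\mathfrak n_{\rm pow}$ affine functions spread over $[0,1]$.

*Proof.* Take a set of size $\mathfrak n_{\rm pow}$ outside $\mathcal N_T$, where $T(L)=\lfloor2^{3L/4}\rfloor$. Read the even and odd digits of its points as two coordinates. This gives $X\subseteq[0,1]^2$ with $\mathcal H^{3/2}(X)>0$.

For a null Borel set $G\subseteq\mathbb R^2$, consider the Borel set
$$A=\{(a,b):\mu\{t\in[0,1]:(t,a+bt)\in G\}>0\}.$$
Suppose $\mathcal H^{3/2}(A)>0$. By Frostman's lemma [M, Theorem 8.8], $A$ carries a compactly supported probability measure $\nu$ with $\iint|x-y|^{-1}d\nu\,d\nu<\infty$. By Marstrand's projection theorem in its form for measures [M, Theorem 9.7], almost every orthogonal projection of such a measure onto a line is absolutely continuous.

Hence $\nu\{(a,b):a+bt\in G_t\}=0$ for almost every $t$. By Fubini's theorem this contradicts the definition of $A$. So $X\not\subseteq A$, and the functions $a+bt$, $(a,b)\in X$, form a spread family. ∎

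Thus $u(\text{lines})\le\mathfrak n_{\rm pow}$. Lines are analytic manifolds, and each line lies in a $k$-plane.

For spheres, fix two points. All lines but one miss at least one of them. So there are at most $\mathfrak n_{\rm pow}$ lines with non-null union that all miss a single point. Inversion about that point sends them into circles, and each circle lies in a $k$-sphere. This proves Theorem B(1).

**Lemma 6.3.** Let $Q_j\ge2$, $j\ge1$, be integers. Put $D_j=Q_1\cdots Q_j$ and $D_0=1$. Let $T$ be a rate with $\sum_jj4^jD_j/T(2^j)<\infty$. Then there is a spread family of size at most $\operatorname{non}(\mathcal N_T)$ whose members are $C^k$ for every $k$ such that $\sum_j8^{kj}/D_{j-1}<\infty$.

*Proof.* **Digit maps.** Put $K_j=4^jD_j$ and $\Omega_j=4^j\times\prod_{i\le j}Q_i$, so that $|\Omega_j|=K_j$. We choose digits $e_j(\sigma,\tau)<Q_j$ for binary strings $\sigma$ of length $2^j$ and strings $\tau\in4^j$. Write
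$$E_i(\sigma,\tau)=\big(e_l(\sigma{\restriction}2^l,\tau{\restriction}l)\big)_{1\le l\le i}.$$
For $\varphi:\Omega_j\to[0,1]$, let $\Delta_\varphi(\sigma)$ be the average over $\tau\in4^j$ of
$$\varphi(\tau,E_j(\sigma,\tau))-\frac1{Q_j}\sum_{a<Q_j}\varphi(\tau,E_{j-1}(\sigma,\tau)^\frown a).$$
We require:

$(**)$ For every $\varphi$, fewer than $K_j$ strings $\sigma$ satisfy $\Delta_\varphi(\sigma)>2^{-j/2}$.

Given the earlier maps, choose the values of $e_j$ uniformly and independently. If $(**)$ fails, the average of $\Delta_\varphi$ over some set of $K_j$ strings exceeds $2^{-j/2}$. This average is linear in $\varphi$, so we may take $\varphi$ to be $\{0,1\}$-valued.

For a fixed set and a fixed $\varphi$, it is an average of $4^jK_j$ independent centred variables, each ranging in an interval of length $1$. By Hoeffding's inequality, the probability that $(**)$ fails is at most
$$2^{K_j}\,2^{2^jK_j}\exp(-2^{j+1}K_j)<1.$$
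So $e_j$ exists.

**The functions.** For $\xi\in4^\omega$, with digits indexed from $1$, put $t(\xi)=\sum_j\xi_j(4^{-j}+8^{-j})$. Let $C$ be the range of this map. The points coded by extensions of $\tau\in4^j$ span an interval $I_\tau$ of length $4^{-j}+\frac378^{-j}$. Distinct intervals of level $j$ are at distance at least $\frac478^{-j}$. It follows that $t$ carries product measure to Lebesgue measure on $C$.

For $x\in2^\omega$, choose a smooth function $g_{j,x}$ on $\mathbb R$ equal to $e_j(x{\restriction}2^j,\tau)$ on each $I_\tau$. The gaps allow us to do this with $\|g_{j,x}^{(k)}\|_\infty=O_k(Q_j8^{kj})$ for all $k\geq0$. Then $f_x=\sum_jg_{j,x}/D_j$ has the stated smoothness.

Let $\Omega=4^\omega\times\prod_jQ_j$. The map
$$\pi(\xi,a)=\Big(t(\xi),\sum_ja_j/D_j\Big)$$
carries product measure on $\Omega$ to Lebesgue measure on $C\times[0,1]$. With $E(x,\xi)=\bigcup_jE_j(x,\xi)$, we have $\pi(\xi,E(x,\xi))=(t(\xi),f_x(t(\xi)))$.

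**The family is spread.** Let $G\subseteq\mathbb R^2$ be null. For $n\ge1$, choose an open set $G_n\supseteq\pi^{-1}[G]$ of measure at most $2^{-n}/D_n$. Let $\varphi_j^n:\Omega_j\to[0,1]$ give the relative measure of $G_n$ in each cylinder. Put
$$m_j^n(x)=4^{-j}\sum_{\tau\in4^j}\varphi_j^n(\tau,E_j(x,\tau)).$$
Then
$$m_n^n(x)\le D_n\mu(G_n)\le2^{-n},\qquad m_j^n(x)-m_{j-1}^n(x)=\Delta_{\varphi_j^n}(x{\restriction}2^j).$$

Let $W$ consist, for all $j$, of the strings of length $2^j$ that are exceptional in $(**)$ for some $\varphi_j^n$ with $n\le j$. There are at most $jK_j$ such strings, so $W$ has finite $T$-weight. If $x\notin[W]_\infty$, then for all large $n$ and all $j\ge n$,
$$m_j^n(x)\le\epsilon_n:=2^{-n}+\sum_{i>n}2^{-i/2}.$$

Since $G_n$ is open, $\varphi_j^n$ is eventually $1$ along each point of $G_n$. Fatou's lemma gives $\mu\{\xi:(\xi,E(x,\xi))\in G_n\}\le\epsilon_n$. As $\epsilon_n\to0$, we get $(t,f_x(t))\notin G$ for almost every $t\in C$. Hence $\{f_x:x\in X\}$ is spread whenever $X\notin\mathcal N_T$. ∎

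For fixed $k$, take $Q_j=8^{k+1}$ and $T(L)=(L+1)^{3k+6}$. The graphs over $[0,2]$ are regular arcs, so $u(\text{regular }C^k\text{ arcs})\le\mathfrak n_{\log}$. This completes the proof of Theorem B.

*Proof of Theorem C.* Let $T(L)=2^{\lceil\log_2(L+1)\rceil^2}$. Lemma 6.3 with $Q_j=2^j$ shows in ZFC that $u(\text{regular }C^\infty\text{ arcs})\le\operatorname{non}(\mathcal N_T)$. Every iterate of $\Phi_T$ is bounded by $2^{(\log L)^{O(1)}}$, so $R\not\preceq T$.

Assume GCH, and apply Theorem 4.1 with $T'=R$. By Theorem B, the choices $(\kappa,\lambda)=(\aleph_1,\aleph_2)$ and $(\kappa,\lambda)=(\aleph_2,\aleph_3)$ give the two models. ∎

The first assertion of Theorem C also follows by combining the proof of Lemma 6.2 with the model of [SS] for $s=3/4$.

## 7. Non-meagre unions

### Proof of Theorem D(1)

The upper bounds follow by passing a line or segment through each point of a non-meagre set. For the lower bounds we use the following criterion.

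*Suppose that every nonempty open set $U$ contains a sequence of nonempty open sets of which each $K\in\mathcal K$ meets at most $k(U)<\infty$. Then fewer than $\operatorname{non}(\mathcal M)$ members of $\mathcal K$ have meagre union.*

To prove it, list a base as $(U_n)$, with each set repeated infinitely often. Put $k_n=k(U_n)\ge1$, and index the sets inside $U_n$ by $\omega^{k_n}$. Let $a^1,\dots,a^{k_n}$ include the indices of those met by $K$, and put $f_K(n,i)=a^i_i$.

By Bartoszyński's theorem [BJ, §2.4], any family of fewer than $\operatorname{non}(\mathcal M)$ functions admits a function $g$ eventually different from all of them. Let $V_n\subseteq U_n$ be the set with index $(g(n,i))_i$. Each $K$ in our family meets only finitely many $V_n$, so it misses the comeagre set $\limsup_nV_n$. This proves the criterion.

A line or regular differentiable arc is a countable union of sets $K$ such that, for some coordinate $i$ and integer $m$,
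$$|p-q|\le m|p_i-q_i|\qquad(p,q\in K).$$
Indeed, each parameter $t$ has $i,m$ such that the inequality holds between $\gamma(t)$ and $\gamma(t')$ whenever $|t-t'|\le1/m$. Sort the parameters by $(i,m)$, and cut into intervals of length $1/m$.

Fix $i$ and $m$. Given $U$, take $p\in U$ and a short nonzero vector $v$ with $v_i=0$. Consider the balls with centres $p+2^{-j}v$ and radii $\varepsilon2^{-j}|v|$. If $\varepsilon$ is small in terms of $m$, each $K$ meets at most one of them.

In an infinite-dimensional Banach space, Riesz's lemma gives infinitely many balls in $U$ at mutual distance at least some $\delta>0$. An arc of length at most $m$ meets at most $1+m/\delta$ of them. So in all cases the criterion applies to each of countably many classes. ∎

### Proof of Theorem D(2)

Call $A\subseteq2^\omega$ *$s$-thin* if $|\{x{\restriction}L:x\in A\}|\le^*2^{sL}$.

**Lemma 7.1.** For $s,\varepsilon\in(0,1)$ there are $t$ and a continuous open surjection $D:(2^\omega)^t\to2^\omega$ that maps every product of $s$-thin sets to an $\varepsilon$-thin set.

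*Proof.* Choose integers $c\ge2$, $r$ and $k$ with
$$\theta:=\frac{sc}{c-1}<1,\qquad \frac{3c}r\le\varepsilon,\qquad k(1-\theta)\ge r+1.$$
For $m\ge2$ put $K=k2^m$. There are maps $h_1,\dots,h_k:2^{rm}\to2^m$ with this property: for any sets $S_i\subseteq2^m$ of size at most $2^{\theta m}$, fewer than $K$ strings $y$ satisfy $h_i(y)\in S_i$ for all $i$. Indeed, random maps fail with probability at most
$$2^K\big(2^{rm}2^{-(1-\theta)mk}\big)^K\le2^{K-mK}<1.$$

Append the $r$ maps giving the consecutive pieces of $y$ of length $m$. This yields an injection $h:2^{rm}\to(2^m)^t$, where $t=k+r$. Let $D_m$ equal $h^{-1}$ on the range of $h$, and the zero string elsewhere.

Cut each input into blocks of lengths $c^j$, $j\ge1$, and apply $D_{c^j}$ to the $j$-th blocks. The resulting map $D$ is a product of surjections of finite sets, so it is continuous, open and onto.

For large $j$, an $s$-thin set has at most $2^{\theta c^j}$ patterns on block $j$. So the image of a product of such sets has at most $k2^{c^j}$ patterns on output block $j$. If $L$ lies in that block and $j$ is large, then $L\ge rc^{j-1}$, and the image has at most $2^{3c^j}\le2^{\varepsilon L}$ initial segments of length $L$. ∎

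If $X$ is non-meagre, then so is $X^t$, by the Kuratowski–Ulam theorem, and hence so is $D[X^t]$. Therefore the least number of $s$-thin sets with non-meagre union does not depend on $s\in(0,1)$. Since $D$ is onto, neither does the least number covering $2^\omega$.

**Lemma 7.2.** Every compact $K\subseteq\mathbb R^d$ of upper box dimension less than $1/4$ lies on a rectifiable arc.

*Proof.* We use the projection argument familiar from Mañé's embedding theorem. Assume $|K|>1$. For some $s<1/4$, the set $K$ has $4^{-j}$-nets of size $O(4^{sj})$.

Choose a unit vector $e$ at random. For net points with $|p-q|\ge2^{-j-1}$, the probability that $|e\cdot(p-q)|\le3\cdot4^{-j}$ is $O(2^{-j})$. Since $\sum_j2^{4sj-j}<\infty$, some $e$ avoids all these events for large $j$. For large $j$ and $p,q\in K$, the inequality $|p-q|\ge2^{-j}$ then implies $|e\cdot(p-q)|\ge4^{-j}$.

So $p\mapsto e\cdot p$ is injective on $K$, with a $\frac12$-Hölder inverse $\gamma$. Extend $\gamma$ linearly across the gaps of $e\cdot K$. The extension is still $\frac12$-Hölder. It is injective because $e\cdot\gamma(t)=t$.

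The dyadic polygonal approximations to $\gamma$ of levels $j$ and $j+1$ differ only on the $O(2^{sj})$ intervals that meet $e\cdot K$. Their lengths therefore differ by $O(2^{sj-j/2})$. This is summable, so $\gamma$ is rectifiable. ∎

Let $\beta:2^\omega\to[0,1]^d$ distribute the binary digits cyclically among the coordinates. Both images and preimages under $\beta$ preserve meagreness.

A rectifiable arc meets $O(2^j)$ dyadic cubes of side $2^{-j}$, so its preimage is $\frac34$-thin. Conversely, the image of a $\frac1{5d}$-thin set has upper box dimension at most $1/5$. Its closure lies on a rectifiable arc by Lemma 7.2. So the two cardinals in Theorem D(2) equal the corresponding cardinals for thin sets, and they do not depend on $d$.

Finally, the Laver model has the Laver property over a model of CH [BJ]. Thus every real lies in one of the $\aleph_1$ sets $\{x:\forall L\ x{\restriction}L\in\phi(L)\}$, where $\phi$ is in the ground model and $|\phi(L)|\le L+1$. These sets are $s$-thin for every $s>0$. ∎
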